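\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title[Drifts of non-standard approximations]{The drifts produced by non-standard approximations of the It\^{o}-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
ODEs driven by approximations of Brownian motion, or of a rough path, may acquire an extra drift in the limit. By results of Sussmann and Friz--Oberhauser, iterated Lie brackets of any length can occur. We show that many more corrections are possible. For generic vector fields, a smooth function of the vector fields and their derivatives is the correction of some approximation if and only if it is invariant under changes of coordinates. For scalar equations we find a necessary and sufficient condition with no genericity assumption. The approximations do not depend on the vector fields, and they converge in H\"older norms up to the optimal exponent. Examples include the covariant It\^o correction, and limits which are not driven by any rough path.
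\end{abstract}

\keywords{Wong--Zakai corrections, rough paths, differential invariants, central polynomials}
\maketitle

\section{Preliminaries}

\subsection{Rough differential equations}

Throughout, $d\ge2$ and $\mathbf x$ is a weak geometric $\alpha$-H\"older rough path over $\R^d$ on $[0,T]$, with first level $x$. We write $S_N$ for the step-$N$ signature and $x_I$ for the increment over an interval $I$. A \emph{standard approximation} of $\mathbf x$ is a sequence of Lipschitz paths $\bar x^n$, started at $x_0$, whose lifts $S_{[1/\alpha]}(\bar x^n)$ converge uniformly to $\mathbf x$ and are bounded in $\alpha$-H\"older norm. We use three known facts, for which see \cite[Chapters 8--13]{FV} and, for the last one, \cite[Section 3]{FO}.

\smallskip
(R1) Standard approximations exist. For Stratonovich enhanced Brownian motion and $\alpha\in(1/3,1/2)$, the dyadic piecewise linear interpolations almost surely form one.

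(R2) Let $V=(V_1,\dots,V_d)$ and $W=(W_1,\dots,W_p)$ be smooth, compactly supported vector fields on $\R^e$. Let $h^n$ be Lipschitz paths in $\R^p$ which converge uniformly to $h$ and are bounded in $\kappa$-H\"older norm, where $\max(1/2,1-\alpha)<\kappa\le1$. Then the solutions of $\dd z=V(z)\,\dd\bar x^n+W(z)\,\dd h^n$ converge uniformly to the solution of the rough differential equation (RDE)
\begin{equation}\label{rde}
\dd y=V(y)\,\dd\mathbf x+W(y)\,\dd h .
\end{equation}
Their $\min(\alpha,\kappa)$-H\"older seminorms are bounded uniformly in $n$ and in the starting time and point. Their flow maps between any two times have a common Lipschitz constant.

(R3) Let $y$ solve \eqref{rde} with $p=1$ and $h_t=t$, and let $y^0$ be the solution with $W=0$ and the same starting point. Then $y_t-y^0_t=tW(y_0)+o(t)$ as $t\downarrow0$.
\smallskip

Equations on open subsets of $\R^e$ are reduced to this setting by a cut-off.

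\subsection{Non-standard approximations and their corrections}

A \emph{system} is a $d$-tuple $V$ of smooth vector fields on an open set $\Omega\subset\R^e$. We put $[A,B]=DB\,A-DA\,B$. An element $v$ of the free Lie algebra $\mathfrak L$ on $d$ generators defines a combination $V_v$ of iterated brackets, called a \emph{Lie polynomial}. Given Lipschitz paths $x^n\to x$, consider the ODEs
\begin{equation}\label{ode}
\dd y^n=V(y^n)\,\dd x^n,\qquad y^n_0=y_0 .
\end{equation}
Their solutions may converge to the solution of
\begin{equation}\label{limit}
\dd y=V(y)\,\dd\mathbf x+W(V)(y)\,\dd t,
\end{equation}
with a non-zero \emph{correction} $W(V)$. For Brownian motion, brackets of length two appear in McShane \cite{McS} and Ikeda--Watanabe \cite{IW}, and brackets of any length in Sussmann \cite{Su}. The main result of Friz and Oberhauser \cite[Theorems 1 and 2]{FO} explains these examples by perturbations of $\mathbf x$ in the centre of the step-$N$ nilpotent group. It produces the corrections $V_v$ with $v$ homogeneous of degree $N$, with convergence for H\"older exponents below $\min(\alpha,1/N)$. More general perturbations are treated in \cite[Chapter 12]{FV} and, as translations of rough paths, in \cite{BCFP}. In all this work the correction is a Lie polynomial, and we know of no other kind in the literature.

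Our aim is to find all corrections. One restriction is immediate: \eqref{ode} obeys the chain rule, so $V\mapsto W(V)$ must commute with changes of coordinates. Theorem \ref{main} says that this is the only restriction on systems whose brackets span the $3$-jets, an explicit and generic class. Theorem \ref{scalar} classifies the corrections of finite order when $e=1$, for all systems. Theorem \ref{alldim} allows independent corrections in all dimensions at once. Corollary \ref{elem} gives non-polynomial corrections for all systems in any given dimension. In each case the H\"older threshold is $\min(\alpha,1/2)$.

Two ingredients are borrowed. The first is the approximation of bracket directions by oscillating controls \cite{KJ,Liu}. It has been used to approximate arbitrary flows by the trajectories of \emph{one given} system \cite{AC,AS}, with a control depending on that system. The second is Razmyslov's discovery that certain polynomials in the operators $\ad A$ act on vector fields as multiplication by a function \cite{Ra}. On the line this is the Wronskian identity of \cite{KOU}; see also \cite{DMS}, where the invariant multilinear operations on the line are shown to be Lie polynomials.

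We need a single sequence $x^n$ for all smooth systems. A diagonal argument over Lie polynomials of growing degree does not give this, because $C^\infty$ is not a countable union of bounded sets. We therefore arrange that the approximation error for each system is controlled by finitely many of its derivatives, however many brackets are used.

\section{Non-standard limits}

\subsection{Criteria for a drift to be a correction}

Let $J$ be the space of infinite jets at the origin of systems on $\R^e$, with the product topology. By translation, every jet $j_yV$ is an element of $J$. The letter $\cO$ denotes an open subset of $J$ which is stable under changes of coordinates. A system \emph{lies in} $\cO$ if all its jets do.

A \emph{rule} on $\cO$ is a map $W:\cO\to\R^e$ which, near each point, is a smooth function of finitely many derivatives. It defines vector fields $W(V)(y)=W(j_yV)$. The rule is \emph{invariant} if $W(\phi_*V)=\phi_*W(V)$ for all diffeomorphisms $\phi$ between open sets. A rule on $J$ is \emph{centred} if it vanishes on systems of constant vector fields.

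\begin{definition}
A sequence of Lipschitz paths $x^n$, converging uniformly to $x$, \emph{has correction} $W$ if the following holds for every system in $\cO$ and every $y_0$: the solutions of \eqref{ode} converge to the solution of \eqref{limit}, uniformly on each interval $[0,\tau]$ on which the latter exists.
\end{definition}

Let $(D_n)$ be dissections of $[0,T]$ with mesh tending to zero. Suppose that a piecewise linear loop $\gamma_I$ in $\R^d$ is given for each cell $I$ of each $D_n$. We \emph{insert} the loops into $\bar x^n$ as in \cite{Su,FO}: the new path $x^n$ follows $\bar x^n|_I$ at double speed on the first half of $I$, and a translate of $\gamma_I$ on the second half.

\begin{definition}
A rule $W$ is \emph{realised by loops} if, for every such $(D_n)$, there are loops $\gamma_I$ with the following property. For every rough path $\mathbf x$ and every standard approximation of it, the resulting sequence $x^n$ has correction $W$. Moreover, $x^n\to x$ and $y^n\to y$ in $\alpha'$-H\"older norm for all $\alpha'<\min(\alpha,1/2)$.
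\end{definition}

\begin{definition}
The jet $j_yV$ is \emph{full} if the $3$-jets at $y$ of the fields $V_v$, $v\in\mathfrak L$, span the space of all $3$-jets of vector fields at $y$.
\end{definition}

Fullness is an open, coordinate-free condition. A generic system is full at every point, already for $d=2$ (Lemma \ref{generic}).

\begin{theorem}\label{main}
Let $e\ge1$, let $\cO$ consist of full jets and let $W$ be a rule on $\cO$. The following are equivalent.
\begin{enumerate}
\item $W$ is the correction of some approximation of some rough path.
\item $W$ is invariant.
\item $W$ is realised by loops.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{scalar}
Let $e=1$ and let $W$ be a rule on all of $J$ which depends on finitely many derivatives. The following are equivalent.
\begin{enumerate}
\item $W$ is the correction of some approximation of some rough path.
\item $W$ is invariant and centred, and $W(V)$ is a polynomial of degree at most two whenever $V_1,\dots,V_d$ are.
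\item $W$ is realised by loops.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{alldim}
For each $e\ge1$ there is an open set $\cG_e$ of full jets, stable under changes of coordinates, such that the systems on $\R^e$ lying in $\cG_e$ form a residual set in $C^\infty$, and such that the following holds. If $W_e$ is an invariant rule on $\cG_e$ for each $e$, then all the $W_e$ are realised by the same loops.
\end{theorem}

Clearly (iii) implies (i) in Theorems \ref{main} and \ref{scalar}. The constructions are given in Section \ref{appl}.

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorems \ref{main} and \ref{scalar}]
The path $\phi(y^n)$ solves \eqref{ode} for $\phi_*V$. Hence $\phi(y)$ solves the RDE along $\phi_*V$ with drift $W(\phi_*V)$. By the chain rule it also solves the one with drift $\phi_*W(V)$. These drifts agree by (R3).

If $V$ is constant, then $y^n_t\to y_0+Vx_{[0,t]}$, so $W(V)=0$ by (R3). If $e=1$ and the $V_j$ are polynomials of degree at most two, then the flow of \eqref{ode} preserves cross-ratios, for any driving path. So do the limiting flows, with drift $W(V)$ and with drift zero. By (R3), $W(V)$ preserves cross-ratios infinitesimally, and hence is a polynomial of degree at most two.
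\end{proof}

The constructions rely on the following convergence criterion. Its proof is a splitting argument as in \cite{FO2}.

\begin{proposition}\label{crit}
Let $V,W,h^n,h,y$ be as in (R2), with $h^n$ linear on the cells of $D_n$. Let $x^n$ be any Lipschitz paths and let $y^n$ solve \eqref{ode}. Write $\Phi_I$ and $\bar\Phi_I$ for the flow maps along $V$ over a cell $I$, driven by $x^n$ and $\bar x^n$. Suppose that, for a neighbourhood $K$ of $y([0,\tau])$,
\[
r_n:=\sum_I\sup_K\big|\Phi_I\circ\bar\Phi_I^{-1}-\exp(h^n_I\cdot W)\big|\to0 .
\]
Then $y^n_t-y_t\to0$, uniformly over the endpoints $t$ of the cells meeting $[0,\tau]$.
\end{proposition}

\begin{proof}
Let $z^n$ start at $y_0$ and be driven at double speed, by $\bar x^n|_I$ along $V$ on the first half of each cell $I$, and by $h^n|_I$ along $W$ on the second half. The two time changes are $2$-Lipschitz and tend to the identity. So (R2) applies: $z^n\to y$ uniformly, and the flow maps have a common Lipschitz constant $L$.

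The flow map over $I$ is $\exp(h^n_I\cdot W)\circ\bar\Phi_I$. Telescoping gives
\begin{equation}\label{tele}
|y^n_t-z^n_t|\le Lr_n
\end{equation}
at $t\in D_n$, provided that $\bar\Phi_I(y^n_s)\in K$ for all cells $I=[s,s']\subset[0,t]$. By induction over the cells, this point is within $L^2r_n$ of the value of $z^n$ at the midpoint of $I$. For large $n$ it therefore lies in $K$ whenever $I$ meets $[0,\tau]$.
\end{proof}

\begin{remark}
The criterion does not involve the centre. Let $W$ list the $V_v$ for $v$ in a basis of the step-$N$ free nilpotent Lie algebra, and take $h^n_I=\log(S_N(\bar x^n)_I^{-1}\otimes S_N(x^n)_I)$. If $\lambda_I$ is the total length of the two paths over $I$, Taylor's formula gives $r_n\le C\sum_I\lambda_I^{N+1}$. Under the hypotheses of \cite[Theorem 1]{FO} one has $\lambda_I\le C|I|^\gamma$ with $\gamma\le\alpha$ and $(N+1)\gamma>1$, and one can take $\kappa=\min(1,N\gamma)$. For smooth vector fields and vanishing mesh, the approximations considered there are thus covered.
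\end{remark}

\subsection{Examples}

Take dyadic dissections and the piecewise linear interpolations of a Brownian motion $B$. Each rule realised by loops then gives approximations $B^n$ which agree with $B$ on $D_n$, and which depend on each cell only on its two endpoint values. Almost surely, simultaneously for all systems in $\cO$ and all starting points, the ODE solutions converge to the solution of $\dd y=V(y)\circ\dd B+W(V)(y)\,\dd t$, for every H\"older exponent below $1/2$.

\subsubsection{Covariant It\^o equations}
Let $d\ge e$ and let $\cO$ be the set of full jets at which the $V_j$ span $\R^e$. Let $\nabla$ be the Levi-Civita connection of the metric with inverse $\sum_jV_j\otimes V_j$. The rule
\[
W(V)=-\tfrac12\sum_j\nabla_{V_j}V_j
\]
is invariant, and the limiting generator is half the Laplace--Beltrami operator. So one approximation of $B$ produces Riemannian Brownian motion for every full elliptic system on $\R^e$. The Euclidean It\^o correction $-\frac12\sum_jDV_j\,V_j$ is not invariant, and is not a correction on $\cO$.

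\subsubsection{Functions of the Wronskian}
Let $e=1$, $d=2$, and let $\Wr(A,B,C)$ be the Wronskian of three functions. For every smooth $F$ with $F(0)=0$, the rule
\begin{equation}\label{wrule}
W(V)=F\big(\Wr(V_1,V_2,[V_1,V_2])\big)\,V_1
\end{equation}
satisfies Theorem \ref{scalar}(ii), since the Wronskian of three vector fields is a scalar, and is constant for quadratic polynomials. It is therefore a correction for all systems. We return to it in Section \ref{opt}.

\section{Loops with prescribed effect: the Razmyslov approach}

\subsection{Preliminaries on attainable fields}

The \emph{reference system} is $\partial=(\partial_1,\dots,\partial_d)$ on $\R^d$; its solutions are the driving paths themselves. A \emph{test family} $\cT$ is a set of systems $(\Omega,V)$ of bounded dimension, uniformly bounded in $C^2$, together with $\partial$ as a separate member. A \emph{field} $A$ on $\cT$ assigns a smooth vector field $A(V)$ on $\Omega$ to each member. We require that these are uniformly bounded in $C^1$ and that $A(\partial)$ is constant. All bounds below are uniform over $\cT$.

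Let $\|\cdot\|_\beta$ be the sum of the supremum norm and the $\beta$-H\"older seminorm on $[0,1]$. Let $A_t$, $t\in[0,1]$, be a field depending on time in a piecewise constant way. A piecewise linear path $\gamma$ in $\R^d$ \emph{$(\beta,\varepsilon)$-tracks} $A_t$ if the following holds for every member, and every solution $z$ of $\dot z=A_t(V)(z)$ on $[0,1]$ which stays at distance more than $\varepsilon$ from the complement of $\Omega$. The solution of $\dd y=V(y)\,\dd\gamma$, $y_0=z_0$, exists on $[0,1]$ and satisfies $\|y-z\|_\beta\le\varepsilon$; for the reference system, moreover, $y_1=z_1$.

\begin{definition}
A field $A$ is \emph{attainable} if $\tau A$ can be $(\beta,\varepsilon)$-tracked for all $\tau\in\R$, $\beta\in(0,1/2)$ and $\varepsilon>0$.
\end{definition}

\begin{lemma}\label{closure}
The attainable fields form a vector space containing $V_1,\dots,V_d$. Moreover:
\begin{enumerate}
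\item If $A,B$ are attainable and bounded in $C^2$, then $[A,B]$ is attainable.
\item If a field $A$ is the uniform limit of attainable fields $A^m$ with $A^m(\partial)=A(\partial)$, then $A$ is attainable.
\end{enumerate}
\end{lemma}

\begin{proof}
A straight line tracks $\tau V_j$ exactly. Next let $A_t$ take attainable values $A_I$ on finitely many consecutive intervals $I$. Concatenate rescaled paths which $(\beta,\delta)$-track the fields $|I|A_I$. Suppose that $y-z=O(\delta)$ at the left end of $I$. The integral curve of $A_I$ issued from that value of $y$ is then $O(\delta)$-close to $z$ in Lipschitz norm, by Gronwall's lemma. For small $\delta$ it keeps away from the boundary, and $y$ is $O(\delta)$-close to it in H\"older norm on $I$. By induction $\|y-z\|_\beta=O(\delta)$. So $A_t$ can be tracked to any accuracy.

It therefore suffices to approximate the trajectories of the desired field by those of such an $A_t$. We use $\|u\|_\beta\le|u|_\infty+(2|u|_\infty)^{1-\beta}|\dot u|_\infty^\beta$.

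For a sum, alternate $2\tau A$ and $2\tau B$ on intervals of length $1/(2m)$. The uniform error is $O(1/m)$ and the speed is bounded.

For a bracket we may assume $\tau>0$. On each of $m$ equal intervals, follow the flows of $A,B,-A,-B$ for flow time $s=\sqrt{\tau/m}$ each. This gives the map $\mathrm{id}+s^2[A,B]+O(s^3)$. The uniform error is $O(m^{-1/2})$ and the speed is $O(m^{1/2})$. The error in $\|\cdot\|_\beta$ is thus $O(m^{\beta-1/2})$.

In (ii), the trajectories of $\tau A^m$ converge to those of $\tau A$ in Lipschitz norm. This uses only the $C^1$ bound on $A$. In all three cases the endpoint is exact for the reference system.
\end{proof}

\subsection{Brackets which act as functions}

The next lemma is a form of Razmyslov's theorem \cite{Ra}. We include a proof, which uses his method of absorbing traces into alternating variables.

\begin{lemma}\label{razm}
For each $e\ge1$ there is a multilinear non-commutative polynomial $P$ such that, for all vector fields $A_1,\dots,A_q,U$ on an open subset of $\R^e$,
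\[
P(\ad A_1,\dots,\ad A_q)\,U=\rho(A_1,\dots,A_q)\,U .
\]
Here $\rho$ is a non-zero scalar multilinear function of the $2$-jets of the $A_i$. In dimensions less than $e$ the left-hand side is zero.
\end{lemma}

\begin{proof}
Put $r=e^2+2e$. Call a multilinear polynomial \emph{blocked} if its variables split into blocks of size $r$, in each of which it is alternating.

\emph{Step 1.} We find a blocked $P_0$ which is non-zero in the adjoint representation of $\mathfrak k=\mathfrak{su}(e+1)$. Let $g=(g_1,\dots,g_r)$ be an orthonormal basis for $\langle b,c\rangle=-\operatorname{tr}(\ad b\,\ad c)$. The operators $\ad g_j$ are linearly independent. So there are covectors $\eta_i$ and vectors $v_i$ with $\det(\eta_i([g_j,v_i]))\neq0$. Hence, for suitable rank one operators $\Lambda_i$,
\[
\sum_\sigma\operatorname{sgn}(\sigma)\,\Lambda_0\,\ad g_{\sigma(1)}\,\Lambda_1\cdots\ad g_{\sigma(r)}\,\Lambda_r\ne0 .
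\]
By Burnside's theorem each $\Lambda_i$ is a polynomial in the $\ad g_j$. Expanding, we obtain a multilinear $C(a_1,\dots,a_r;b_1,\dots,b_s)$, alternating in the $a_i$ and non-zero on $\mathfrak k$. Reversing its monomials transposes its values, up to sign.

If $F$ is multilinear and alternating in $a_1,\dots,a_r$, then so is the polynomial $\sum_iF(\dots,[b,[c,a_i]],\dots)$. Its value on $\mathfrak k$ is $-\langle b,c\rangle F$, because $\dim\mathfrak k=r$. Hence there is a multilinear polynomial, alternating in $a$ and in $a'$, whose value on $\mathfrak k$ is
\[
C(a;b_{11},\dots,b_{s1})\,C(a';c_{11},\dots,c_{s1})^{\top}\prod_{i=1}^s\prod_{j=2}^r\langle b_{ij},c_{ij}\rangle .
\]
Alternate it in $b_{i1},\dots,b_{ir}$ and in $c_{i1},\dots,c_{ir}$, for each $i$. The result $P_0$ is blocked. Substituting $g$ in each block gives
\[
((r-1)!)^s\sum_z C(g;z)\,C(g;z)^\top\ne0,
\]
where $z$ runs over the $s$-tuples of basis vectors. By complexification, $P_0$ is also non-zero on $\mathfrak{sl}_{e+1}(\R)$, the algebra of projective vector fields on $\R^e$.

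\emph{Step 2.} Work in dimension $e'\le e$. Give weight $j-1$ to vector fields which are homogeneous of degree $j$; brackets add weights. After Taylor expansion, the value of $P_0(\ad A)U$ at the origin is a sum of terms of total weight $-1$. In a non-zero term the entries of each block are linearly independent. At most $e'$ of them have weight $-1$ and at most $e'^2$ have weight $0$. So the block has weight at least $r-e'^2-2e'$.

For $e'<e$ this is positive, and no term survives. For $e'=e$, each block must have weight $0$, with entries of degree at most two, and $U$ must have weight $-1$. Thus $P_0(\ad A)U=R(A)U$, where the matrix $R(A)$ depends only on $2$-jets. It is not identically zero, by Step 1.

\emph{Step 3.} The span of the values of $R$ is stable under conjugation. If it consists of scalars, take $P=P_0$. Otherwise $e\ge2$ and it contains all traceless matrices, so the products of two values span all matrices. There is a multilinear polynomial whose values on $e\times e$ matrices are scalar and not all zero \cite{Fo,Ra}. Substitute for each of its variables a product of two copies of $P_0$, all in disjoint variables.
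\end{proof}

For $e=1$, Step 2 applies to the alternating sum in three variables. Evaluation at $1,y,y^2/2$ gives
\begin{equation}\label{wr}
\sum_\sigma\operatorname{sgn}(\sigma)\ad A_{\sigma(1)}\ad A_{\sigma(2)}\ad A_{\sigma(3)}\,U=-2\Wr(A_1,A_2,A_3)\,U .
\end{equation}

Fix $e$. A function $f$ on $J$ is a \emph{central invariant} of degree at most $s$ if there is a non-commutative polynomial $Q$, of degree at most $s$ and without constant term, such that
\[
Q(\ad V_1,\dots,\ad V_d)\,U=f(V)\,U
\]
for all $V$ and $U$ in dimension $e$. Such an $f$ is a polynomial in the $s$-jet, transforms as a scalar, and vanishes on constant systems. We set $f(\partial)=0$. The set $\cZ$ of central invariants is closed under linear combinations and products. It is also closed under $f\mapsto V_uf$ for $u\in\mathfrak L$, since $[V_u,fU]-f[V_u,U]=(V_uf)U$. It contains all $\rho(V_{u_1},\dots,V_{u_q})$.

An \emph{elementary function} is $\theta=F(f_1,\dots,f_p)$, with $f_i\in\cZ$ and $F\in C^\infty(\R^p)$. For a word $w=i_1\dots i_m$, possibly empty, put $\ad_w=\ad V_{i_1}\cdots\ad V_{i_m}$. Given a finite set $\cS\subset\mathfrak L$, an \emph{$\cS$-elementary rule} is a finite sum of terms $\theta\,\ad_wV_u$, with $\theta$ elementary and $u\in\cS$. We omit $\cS$ when it is the set of generators.

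The point of the next lemma is that the required regularity does not depend on $F$.

\begin{lemma}\label{mult}
Let $B$ be attainable on $\cT$ and let $s\ge1$. Let $\cT'$ be the set of members, other than $\partial$, on which $B$ is not identically zero. Suppose that these have dimension $e$, and that $V$ and $B$ are bounded in $C^{2s+1}$ on $\cT'$. If $|w|\le s$ and $\theta=F(f_1,\dots,f_p)$ with all $f_i$ of degree at most $s$, then $\theta\,\ad_wB$ is attainable. (It is understood to vanish on members where $B$ does.)
\end{lemma}

\begin{proof}
By Lemma \ref{closure}(i), $\ad_wB$ is attainable, and it is bounded in $C^{s+1}$. Let $B'$ be any attainable field which is bounded in $C^{s+1}$ and vanishes off $\cT'\cup\{\partial\}$. Then $f_iB'$ is a linear combination of fields $\ad_{w'}B'$ with $|w'|\le s$, so it is attainable. Since $f_i$ is bounded in $C^{s+1}$ on $\cT'$, the field $f_iB'$ is \emph{again bounded in $C^{s+1}$}. We may therefore iterate, which proves the claim for polynomial $F$.

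In general, approximate $F$ by polynomials with the same value at $0$, uniformly on the bounded range of $(f_1,\dots,f_p)$ over $\cT'$. Then apply Lemma \ref{closure}(ii).
\end{proof}

\subsection{Invariant rules at full jets}

\begin{lemma}\label{generic}
The systems on $\R^e$ which are full at every point of a given compact set are open and dense in $C^\infty$. Those which are full everywhere form a residual set.
\end{lemma}

\begin{proof}
Let $\nu$ be the dimension of the space of $3$-jets of vector fields, and put $m=\nu+e$. In the space of $(4m+3)$-jets, let $\Sigma$ be the algebraic set where the $3$-jets of $(\ad V_1)^{4i}V_2$ and $(\ad V_2)^{4i}V_1$, $1\le i\le m$, fail to span.

Fix $V_1$ with $V_1(0)\ne0$, and choose coordinates in which $V_1=\partial_1$. The $3$-jets of $\partial_1^{4i}V_2$ consist of disjoint sets of derivatives of $V_2$, so they can be prescribed freely. They fail to span in codimension $m-\nu+1=e+1$. The case $V_2(0)\neq0$ is symmetric, and the set $V_1(0)=V_2(0)=0$ has codimension $2e$. So $\Sigma$ has codimension greater than $e$, and Thom's transversality theorem applies.
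\end{proof}

We now use central invariants as coordinates, following the classical treatment of differential invariants.

\begin{lemma}\label{local}
Let $W$ be an invariant rule on a set $\cO$ of full jets. Let $\cS\subset\mathfrak L$ be finite, and suppose that at each jet of $\cO$ some $V_u$, $u\in\cS$, does not vanish to infinite order. Then there are elementary functions $0\le\theta_1\le\theta_2\le\cdots$ and centred $\cS$-elementary rules $A_l$ such that
\begin{equation}\label{cover}
\bigcup_l\{\theta_l>0\}=\cO,\qquad A_l=\theta_lW\ \text{ on }\cO .
\end{equation}
The same $\theta_l$ can be used for finitely many rules.
\end{lemma}

\begin{proof}
Fix $\xi=j_0V\in\cO$. The differentials of the functions $\rho(A_1,\dots,A_q)$ at $0$ span a $GL_e$-stable space of covectors. This space is non-zero: otherwise, by translation, every $\rho(A_1,\dots,A_q)$ would be constant, and cutting off $A_1$ would give $\rho=0$. So it contains all covectors. The differentials depend multilinearly on $3$-jets. By fullness there are $f_1,\dots,f_e\in\cZ$, of the form $\rho(V_{a_1},\dots,V_{a_q})$, with independent differentials at $0$.

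Next, some $V_u$, $u\in\cS$, has finite order of vanishing at $0$. Repeated bracketing with fields $V_a$ that have suitable values at $0$ lowers this order to zero. One more bracket, with a $V_a$ that vanishes at $0$ and has a prescribed linear part, produces any tangent vector. So there are $u_1,\dots,u_e$ in the ideal generated by $\cS$ such that the $V_{u_b}(0)$ form a basis.

Put $M_{ba}=V_{u_b}f_a$ and $\Delta=\det M$. These belong to $\cZ$, and $\Delta(\xi)\ne0$. For any system, near any point $y$ where $\Delta\neq0$, the map $\zeta=(f_1,\dots,f_e)$ is a chart. In this chart $V_j$ has components $V_jf_a$, and $\partial/\partial\zeta_a=\sum_b(M^{-1})_{ab}V_{u_b}$. Hence each coefficient of the jet $\cN=j_{\zeta(y)}(\zeta_*V)$ is a fixed polynomial in $1/\Delta$ and elements of $\cZ$. We have $j_yV\in\cO$ if and only if $\cN\in\cO$. In that case invariance gives
\begin{equation}\label{normal}
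W(V)=\sum_{a,b}W^a(\cN)\,(M^{-1})_{ab}\,V_{u_b}.
\end{equation}

For some $k$, there is a neighbourhood of $\cN(\xi)$ in $\cO$, defined by an open condition on $k$-jets, on which $W$ is a smooth function of the $k$-jet. Let $\theta\ge0$ be a bump function of $\Delta$ and of the $k$-jet of $\cN$, positive at $\xi$ and with compact support in the set where $\Delta\ne0$ and this condition holds. Extend it by zero. Then $\theta$ is elementary and $\{\theta>0\}\subset\cO$. By \eqref{normal}, $\theta W$ extends by zero to an $\cS$-elementary rule. This rule is centred, because $\Delta$ vanishes on constant systems.

Countably many of the sets $\{\theta>0\}$ cover $\cO$, and we take partial sums. The last assertion is clear from the construction.
\end{proof}

As $l$ grows, more derivatives of $V$ are needed. The next proposition ensures that they are not needed for systems which are already covered at an earlier stage.

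\begin{proposition}\label{hier}
Let $W$ be a rule on $\cO$ in dimension $e$. Suppose that \eqref{cover} holds with elementary $\theta_l\geq0$ and centred $\cS$-elementary $A_l$. There are integers $4\le k_1\le k_2\le\cdots$ with the following property. Let $\cT$ be a test family and $n\geq1$, and assume:
\begin{enumerate}
\item each member of dimension $e$, other than $\partial$, satisfies, for some $l\le n$,
\begin{equation}\label{class}
\theta_l(V)\ge1/n\ \text{ on }\Omega,\qquad|V|_{C^{k_l}}\le n;
\end{equation}
\item for $u\in\cS$, the field $B_u$ which equals $V_u$ on these members and on $\partial$, and zero on the others, is attainable.
\end{enumerate}
Then the field which equals $W$ on the members in (i), and zero on all others, is attainable.
\end{proposition}

\begin{proof}
Let $s_l\geq1$ be a non-decreasing bound for the degrees of the elements of $\cS$, and for the degrees of the invariants and the lengths of the words in $\theta_i,A_i$, $i\le l$. Put $k_l=3s_l+1$.

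Choose smooth functions $\chi,\tilde\chi$ on $\R$ such that $\chi=1$ on $(-\infty,\frac14]$, $\chi=0$ on $[\frac12,\infty)$, $\tilde\chi=1$ on $(-\infty,\frac34]$ and $\tilde\chi=0$ on $[1,\infty)$. Set
\[
\psi_l=\prod_{i<l}\chi(n\theta_i),\qquad\tilde\psi_l=\prod_{i<l}\tilde\chi(n\theta_i).
\]
The field $\tilde\psi_lB_u$ vanishes on every member satisfying \eqref{class} with an index less than $l$. On the remaining members of dimension $e$ we have $|V|_{C^{k_l}}\le n$, so $\tilde\psi_lB_u$ is bounded in $C^{2s_l+1}$. Since $\tilde\psi_{l+1}=\tilde\chi(n\theta_l)\tilde\psi_l$, Lemma \ref{mult} shows by induction that each $\tilde\psi_lB_u$, $l\le n$, is attainable.

The function $g(t)=(1-\chi(nt))/t$ is smooth. For each term $\theta\,\ad_wV_u$ of $A_l$, Lemma \ref{mult} shows that
\[
\psi_l\,g(\theta_l)\,\theta\,\ad_w(\tilde\psi_lB_u)=\psi_l\,g(\theta_l)\,\theta\,\ad_wB_u
\]
is attainable. The equality holds because $\tilde\psi_l=1$ near the support of $\psi_l$. Sum over the terms of $A_l$ and over $l\le n$. On the members in (i) we get
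\[
\sum_{l\le n}\psi_l\,g(\theta_l)A_l=\sum_{l\le n}(\psi_l-\psi_{l+1})W=W,
\]
since $\psi_1=1$ and $\psi_{n+1}=0$ there. On $\partial$ we get zero, because the $A_l$ are centred.
\end{proof}

\section{Applications}\label{appl}

\subsection{Drift vector fields induced by loops}

\begin{lemma}\label{loops}
Let $W$ be a rule on $\cO$. Suppose that $W$, with $W(\partial)=0$, is attainable on each of a sequence of test families $\cT^n$. Suppose also that the restriction of any system in $\cO$ to a relatively compact open subset belongs to $\cT^n$ for all large $n$. Then $W$ is realised by loops. The same holds for a collection of rules in different dimensions, with common loops.
\end{lemma}

\begin{proof}
Let $\delta_n$ be the smallest cell length of $D_n$, and let $\beta_n\uparrow1/2$. For a cell $I$ of $D_n$, choose $\gamma_I$, started at $0$, which $(\beta_n,\delta_n^2)$-tracks $|I|W$ on $\cT^n$. The reference system shows that $\gamma_I$ is a loop and that $\|\gamma_I\|_{\beta_n}\le\delta_n^2$. Insert these loops into a standard approximation.

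Let $y$ solve \eqref{limit} on $[0,\tau]$. Choose a compact neighbourhood $K$ of its trace and an open set $\Omega'$ with $K\subset\Omega'\Subset\Omega$. Cut off $V$ and $W(V)$ outside $\Omega'$. For large $n$ we have $(\Omega',V)\in\cT^n$, and the trajectories of $|I|W(V)$ from $K$ stay at distance more than $\delta_n^2$ from the complement of $\Omega'$. The map $\Phi_I\circ\bar\Phi_I^{-1}$ is the flow along $\gamma_I$. So Proposition \ref{crit} applies with $h^n_t=t$ and $r_n\le T\delta_n$, and gives convergence at the points of $D_n$.

It remains to bound $y^n$ in $\min(\alpha,\beta)$-H\"older norm, for fixed $\beta<1/2$ and large $n$. For $s<t$ in $D_n$, \eqref{tele} and (R2) give
\[
|y^n_t-y^n_s|\le C|t-s|^\alpha+2LT\delta_n\le C'|t-s|^\alpha .
\]
On the first half of a cell the bound follows from (R2). On the second half, $y^n$ differs from an integral curve of $2W(V)$ by a path with $\beta$-H\"older seminorm at most $\delta_n^2(2/|I|)^\beta\le C$. Together these give the required bound, hence uniform convergence and, by interpolation, H\"older convergence. The same argument applies to $x^n$, by the bound on $\gamma_I$.
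\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii)$\Rightarrow$(iii)]
Apply Lemma \ref{local} with $\cS$ the set of generators. Let $\cT^n$ consist of $\partial$ and all systems in dimension $e$ which satisfy \eqref{class} for some $l\le n$. By Lemma \ref{closure} and Proposition \ref{hier}, $W$ is attainable on $\cT^n$.

If $V$ lies in $\cO$ and $\Omega'\Subset\Omega$, then some $\theta_l(V)$ is bounded below by a positive constant on $\Omega'$, by compactness. With this \emph{fixed} $l$, condition \eqref{class} holds on $\Omega'$ for all large $n$. Lemma \ref{loops} applies.
\end{proof}

\begin{corollary}\label{elem}
In each dimension $e$, every centred elementary rule is realised by loops on all of $J$. Every Lie polynomial $V_v$ without linear term is realised by loops which do not depend on $e$.
\end{corollary}

\begin{proof}
For the first claim, repeat the last proof with $\theta_l=1$ and $A_l=W$. For the second, let $\cT^n$ contain all systems of dimension at most $n$ with $C^{\deg v+1}$ norm at most $n$, and use Lemmas \ref{closure} and \ref{loops}.
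\end{proof}

\begin{proof}[Proof of Theorem \ref{alldim}]
Full jets exist by Lemma \ref{generic}. So Lemma \ref{razm} gives, for each $e$, a polynomial $Q_e$ without constant term such that $Q_e(\ad V)$ is multiplication by a non-zero central invariant in dimension $e$, and is zero in lower dimensions. Let $u_0$ be the first generator and put $u_e=Q_e(\ad)u_{e-1}$. Then $V_{u_e}$ vanishes in dimensions less than $e$ and on $\partial$, for $e\ge1$. It is not identically zero in dimension $e$. Indeed, this holds for $V_{u_{e-1}}$ by induction, on adding a dummy coordinate, and a product of non-zero polynomials in the jet is non-zero.

Let $\cG_e$ be the set of full jets at which $V_{u_e}$ does not vanish to infinite order. To check genericity, let $Z_k$ be the algebraic set of finite jets at which $V_{u_e}$ vanishes to order $k$. Any finite jet at $0$ is that of a polynomial system for which $V_{u_e}$ is non-zero at some other point, and hence has finite order at $0$. So the preimage of an irreducible component of $Z_k$ is not contained in $Z_{k'}$ for large $k'$. Therefore the codimension of $Z_k$ tends to infinity. Transversality and Lemma \ref{generic} give the claim.

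In dimension $e$, apply Lemma \ref{local} and Proposition \ref{hier} with $\cS=\{u_e\}$ to the rules $W_e,V_{u_1},\dots,V_{u_{e-1}}$. Use common $\theta_l$ and common $k_l\ge2+\sum_{i\le e+1}\deg Q_i$. Let $\cT^n$ consist of $\partial$ and, for each $e\le n$, the systems in dimension $e$ satisfying the corresponding condition \eqref{class} for some $l\le n$.

Each $V_{u_i}$ is attainable on $\cT^n$. Indeed, it is built by linear combinations and brackets with the $V_j$. On members of dimension $e$, the intermediate fields are bounded in $C^2$ up to the stage $u_{e+1}$, and vanish from then on.

We show by downward induction on $e\le n$ that each of $W_e,V_{u_1},\dots,V_{u_{e-1}}$, taken in dimension $e$ and extended by zero, is attainable. By the induction hypothesis we may subtract from $V_{u_e}$ its parts in dimensions $e+1,\dots,n$. What remains is the field $B_{u_e}$ of Proposition \ref{hier}, and that proposition completes the induction. Summing over $e\le n$, we can apply Lemma \ref{loops}.
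\end{proof}

\subsection{Scalar equations}

Let $e=1$. Call a system \emph{Riccati}, respectively \emph{affine}, if its fields are polynomials of degree at most two, respectively one. The proof of Theorem \ref{scalar} rests on the following lemma.

\begin{lemma}\label{fibres}
Let $W$ satisfy Theorem \ref{scalar}(ii). There are $f=(f_1,\dots,f_p)\in\cZ^p$ and $m$ such that, on each level set of $f$ in $J$, the rule $W$ equals a Lie polynomial $V_v$ with $\deg v\le m$. On $\{f=0\}$ one can take $v$ without linear term.
\end{lemma}

\begin{proof}
Let $W$ depend only on the $k$-jet, where $k\ge7$, and put $m=k+1$. Invariance under dilations reads
\begin{equation}\label{scale}
W(\lambda^{-1}V,V',\lambda V'',\dots)=\lambda^{-1}W(V,V',V'',\dots),\qquad\lambda\ne0 .
\end{equation}
Letting $\lambda\to0$ shows that $W=0$ when $V(0)=0$. All Lie polynomials vanish there too, so we ignore these jets in Steps 2 and 3.

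\emph{Step 1: affine systems.} For $V_j=a_j+b_jy$, the value $W(V)(0)$ is smooth and homogeneous of degree one in $a$. So it equals $\sum_ja_jF_j(b)$. Let $c_{jl}(b)$ be the derivative of $W$ with respect to $V_j^{(l)}$ at the jet $(b,0,0,\dots)$. By \eqref{scale} it is homogeneous of degree $l$, and being smooth it is a polynomial.

In the chart $z=\log y$, the system $\varepsilon a+by$ becomes $b+\varepsilon a\exp(-z)$. Comparing the values of $W$ at $y=1$ gives
\[
\sum_j(b_j+\varepsilon a_j)F_j(b)=W(b+\varepsilon a,-\varepsilon a,\varepsilon a,\dots).
\]
At $\varepsilon=0$ we get $\sum_jb_jF_j=0$, since $W$ is centred. Differentiating in $\varepsilon$ gives $F_j=\sum_{l\le k}(-1)^lc_{jl}$. So the $F_j$ are polynomials, and by exactness of the Koszul complex
\[
W(V)(0)=\sum_{i<j}G_{ij}(b)\,(a_ib_j-a_jb_i)
\]
with polynomials $G_{ij}$ of degree less than $k$. Now $[V_i,V_j]=a_ib_j-a_jb_i$, and $\ad V_l$ multiplies constants by $-b_l$. Hence $W=V_{v_0}$ on all affine systems, for one $v_0$ of degree at most $m$ without linear term.

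\emph{Step 2: a dichotomy.} Put $m_0=k^2+k+1$. We claim that, if $V(0)\ne0$, then either the brackets of length at most $m_0$ span the $3$-jets, or $V$ has the $k$-jet of a Riccati system in some chart.

Choose a chart in which some $V_i$ equals $1$. If all $V_j$ are constant to order $k$, we are done. Otherwise a linear combination of $V_i$ and some $(\ad V_i)^sV_j$, $s<k$, is a field $E=y+O(y^2)$. Change the chart so that $E=y$. Then $[E,y^s]=(s-1)y^s$. So polynomials of degree at most $k$ in $\ad E$ isolate each monomial of each $V_j$, modulo $y^{k+1}$. If a monomial $y^s$ with $3\le s\le k$ occurs, further brackets with $V_i$ give fields vanishing to the exact orders $3,2,1,0$. If none occurs, the $k$-jet is Riccati. This proves the claim.

\emph{Step 3: level sets.} Let $f$ list the Wronskians of all triples of Lie monomials of length at most $6$. These lie in $\cZ$ by \eqref{wr}, and depend only on the $k$-jet. Add $\Delta$ and the invariants entering the $k$-jet of $\cN$ in \eqref{normal}, for each of the finitely many choices in which $u_1$ and the arguments of $\rho$ are Lie monomials of length at most $m_0$, with $u_1$ a generator.

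Let $X$ be a level set of $f$. Suppose it contains a jet of the first kind in Step 2. Then one of the $\Delta$ is non-zero on $X$, and \eqref{normal} shows that $W$ is a constant multiple of $V_{u_1}$ on $X$.

Otherwise we may replace the jets in $X$ by those of Riccati systems, since $W$ and the $V_v$ with $\deg v\le m$ are invariant and depend only on $k$-jets. Each of these systems generates a subalgebra of $\mathfrak{sl}_2(\R)=\langle1,y,y^2\rangle$, spanned by monomials of length at most $3$.

If the listed Wronskians vanish on $X$, the subalgebra has dimension at most two. In dimension one the system is constant in a suitable chart. In dimension two the subalgebra fixes a point of the projective line other than $0$, which we move to infinity. In both cases the system becomes affine, and $W=V_{v_0}$ on $X$. This covers $X=\{f=0\}$.

In the remaining case, three fixed monomials of length at most $3$ give a basis of $\mathfrak{sl}_2(\R)$ for all these systems. By Cramer's rule, the structure constants and the coordinates of the $V_j$ in this basis are ratios of listed Wronskians. So any two of the systems are related by an automorphism of $\mathfrak{sl}_2(\R)$, that is, by a M\"obius transformation. For one of them, $W(V)\in\mathfrak{sl}_2(\R)$ by hypothesis, so $W(V)=V_v$ with $\deg v\le3$. By invariance, and by continuity at the exceptional point of the transformation, the same $v$ serves for all of them.
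\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}, (ii)$\Rightarrow$(iii)]
Let $s$ bound $m$, the order of $W$ and the degrees of the $f_i$. Let $\cT^n$ consist of $\partial$ and the scalar systems with $|V|_{C^{2s+1}}\le n$. Their $s$-jets lie in a compact set $C$ containing $0$.

Fix $\varepsilon>0$. For $c\in f(C)$, let $v(c)$ be given by Lemma \ref{fibres}. By compactness, $|W-V_{v(c)}|\le\varepsilon$ on $C\cap f^{-1}(O_c)$ for some neighbourhood $O_c$ of $c$. We may assume $0\notin O_c$ for $c\ne0$. Take a finite smooth partition of unity $(F_c)$ on $f(C)$, subordinate to these sets. The rule $\sum_cF_c(f)V_{v(c)}$ is centred and is within $\varepsilon$ of $W$ on $C$. It is attainable on $\cT^n$ by Lemma \ref{mult}. So $W$ is attainable by Lemma \ref{closure}(ii), and Lemma \ref{loops} applies.
\end{proof}

\subsection{Optimality and scope}\label{opt}

The new limits cannot be obtained by perturbing the driving rough path, on any number of levels.

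\begin{proposition}
Let $W$ be the rule \eqref{wrule}, where $F$ vanishes near $0$ and $F(1)\ne0$. There is no weak geometric rough path $\tilde{\mathbf x}$, of any H\"older exponent, such that \eqref{limit} and $\dd y=V(y)\,\dd\tilde{\mathbf x}$ have the same solutions for all scalar systems.
\end{proposition}

\begin{proof}
Take $V=\lambda(\cos y,\sin y)$ and $y_0=0$. The Wronskian in \eqref{wrule} equals $\lambda^4$. For any driving rough path, the driftless solution is twice the argument of the solution of a linear RDE in the plane, with matrices
\[
\frac\lambda2\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\frac\lambda2\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
It is therefore real analytic in $\lambda$. If $\tilde{\mathbf x}$ existed, the driftless solutions for $\mathbf x$ and $\tilde{\mathbf x}$ would agree for small $\lambda$, where $W(V)=0$, and hence for all $\lambda$. At $\lambda=1$ this contradicts (R3).
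\end{proof}

The threshold $\min(\alpha,1/2)$ cannot be raised. The path $x$ need not be better than $\alpha$-H\"older, and convergence $x^n\to x$ with an exponent above $1/2$ forces $W=0$, by Young's theory.

Nor can fullness simply be dropped from Theorem \ref{main}. In any dimension, the invariant rule $W(V)=V_1$ is a correction on full systems, but not on constant ones. Being centred is not enough either. With $F$ as above, the scalar rule
\[
F\big(\Wr(V_1,V_2,[V_1,V_2])\big)\,\frac{V_1^3}{V_1^2+V_2^2}
\]
extends by zero to a smooth, invariant and centred rule on $J$. It sends $(\cos y,\sin y)$, which is Riccati in the chart $\tan(y/2)$, to a multiple of $\cos^3y$, which is not. By Theorem \ref{scalar} it is not a correction on $J$.

For $e\ge2$, Corollary \ref{elem} provides corrections valid for all systems, but we have not classified them; that problem remains open. We have also worked with smooth vector fields throughout, and have made no attempt to bound the lengths of the loops.

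\end{document}
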